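# Outliers of deformed Wigner matrices without a fourth moment: fluctuations and a transition at tail index three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Capitaine, Donati-Martin and Féral located the outliers of a finite-rank deformation of a Wigner matrix and showed that their fluctuations are not universal. Later fluctuation theorems require either four moments and special eigenvectors, or subexponential tails. We determine the joint fluctuations, for arbitrary eigenvectors and multiplicities, under the exact tail condition for the outliers to be the extreme eigenvalues. We then go beyond that condition. For power-law densities of tail index $\alpha>3$, each spike still produces exactly one aligned eigenvector. For $3<\alpha<4$ its eigenvalue has Gaussian, stable or mixed fluctuations, depending on the spike direction. The exponent 3 is sharp: for $2<\alpha<3$, in both rank-one models of the original paper, no eigenvector is aligned with the spike.

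## 1. Results

### 1.1 The model

Let $w$ satisfy $\mathbb Ew=0$ and $\mathbb E|w|^2=1$. Either $w$ is real ($\beta=1$), or it is complex with $\mathbb Ew^2=0$ ($\beta=2$). Let $W$ be an $N\times N$ Hermitian matrix with independent entries on and above the diagonal. For $i<j$, $W_{ij}$ has the law of $w$. The diagonal entries have a common centered law of finite variance. Neither law depends on $N$. Put
$$X=W/\sqrt N,\qquad A=UDU^*,\qquad M=X+A .$$
Here $D$ is a fixed invertible real diagonal matrix. The matrix $U=U_N$ is deterministic with orthonormal columns, and is real if $\beta=1$.

A *spike* is an eigenvalue $\theta$ of $D$ with $|\theta|>1$. Let $k_\theta$ be its multiplicity, $V_\theta$ the corresponding $N\times k_\theta$ block of $U$, and $\rho_\theta=\theta+1/\theta$. We write $\lambda_1(B)\ge\lambda_2(B)\ge\cdots$ for ordered eigenvalues, and $\langle a,b\rangle=a^*b$. "Whp" means with probability tending to one. Objects defined only whp are extended arbitrarily.

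### 1.2 Previous results

Capitaine, Donati-Martin and Féral [6] assumed a symmetric entry law satisfying a Poincaré inequality. They proved that $k_\theta$ extreme eigenvalues converge almost surely to $\rho_\theta$. For $A=\theta e_1e_1^*$, they proved that the limiting fluctuation is the convolution of the entry law with a Gaussian. They treated further deformations in [7]. The strongest later results I know are these.

* Pizzo, Renfrew and Soshnikov [14] and Renfrew and Soshnikov [15] obtained the fluctuations under a **finite fourth moment**. The spike eigenvectors must either be fixed and finitely supported, or have sup norm tending to zero.
* Knowles and Yin [10, 11] obtained the joint law for arbitrary eigenvectors under **subexponential tails**. They also allow spikes approaching the threshold.
* Geng, He, Liu and Zou [9] proved convergence of the outliers for general variance profiles, assuming at least four moments.
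* Diaconu [8] studied the largest eigenvalue for tail index $\alpha\le4$. For $\alpha<4$, the spike is taken as large as the largest matrix entry. For $\alpha=4$, the results concern the order-one limit of $\lambda_1(M)$.

### 1.3 New results

Consider the following conditions as $t\to\infty$:
$$t^4\,\mathbb P(|w|>t)\to0, \tag{T}$$
$$t^4\,\mathbb E\,\frac{\mathbf 1\{t/2\le |w|\le 2t\}}{1+\big||w|-t\big|}\to0, \tag{S}$$
$$t^4(\log t)^{-1/2}\,\mathbb P(t\le|w|\le t+1)\to\infty. \tag{D}$$

Condition (T) is the edge universality condition of Lee and Yin [12]. It is weaker than a finite fourth moment and implies (S). Condition (S) also follows from $t^4\log t\;\mathbb P(t\le|w|\le t+1)\to0$.

Thus, if $|w|$ has a density of order $t^{-1-\alpha}$ at infinity, then **(S) holds for $\alpha>3$ and (D) holds for $2<\alpha<3$**. Student laws with $\alpha$ degrees of freedom are examples.

Define a diagonal matrix $\Delta$ and a deterministic matrix $K$ by
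$$\Delta_{ii}=\frac1{\sqrt N}\sum_{j\ne i}(|W_{ij}|^2-1),\qquad K_{ij}=\mathbf 1_{i\ne j}\,\mathbb E\big[W_{ij}|W_{ij}|^2;\,|W_{ij}|\le\sqrt N\big].$$
Let $\Gamma_1,\Gamma_2,\dots$ be independent GOE ($\beta=1$) or GUE ($\beta=2$) matrices with off-diagonal variance one, independent of $W$. Set the diagonal of $\Gamma_1$ to zero, and put
$$\Xi_\theta=V_\theta^*\Big(W+\frac{\Delta}{\theta}+\frac{K}{\theta^2N}+\sum_{n\ge1}\frac{\Gamma_n}{\theta^n}\Big)V_\theta .$$

**Theorem 1.** *Assume (S). For each spike $\theta$ one can choose orthonormal eigenvectors $u_1^\theta,\dots,u^\theta_{k_\theta}$ of $M$, with eigenvalues $\lambda^\theta_1\ge\dots\ge\lambda^\theta_{k_\theta}$, such that the following hold.*

*(a) In probability, $\lambda_i^\theta\to\rho_\theta$ and $\sum_iV_\theta^*u_i^\theta(u_i^\theta)^*V_\theta\to(1-\theta^{-2})I$. The supremum of $\|V_\theta^*u\|$ over unit eigenvectors $u$ orthogonal to $u_1^\theta,\dots,u_{k_\theta}^\theta$ tends to zero in probability.*

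*(b) There are $k_\theta\times k_\theta$ Hermitian random matrices $\widehat\Xi_\theta$ such that*
$$\widehat\lambda_i^\theta:=\frac{\sqrt N(\lambda_i^\theta-\rho_\theta)}{1-\theta^{-2}}=\lambda_i(\widehat\Xi_\theta)+o_P(1)$$
*and, uniformly over bounded Hermitian $T_\theta$ (real if $\beta=1$),*
$$\mathbb E\,e^{i\sum_\theta\operatorname{Tr}T_\theta\widehat\Xi_\theta}-\mathbb E\,e^{i\sum_\theta\operatorname{Tr}T_\theta\Xi_\theta}\to0 .$$

*(c) If (T) holds, then for every small $\epsilon>0$, whp the $\lambda_i^\theta$ are exactly the eigenvalues of $M$ outside $[-2-\epsilon,2+\epsilon]$. If (T) fails, then $\limsup_N\mathbb P(\lambda_1(M)>C)>0$ for every $C$.*

By Lévy's continuity theorem, (b) has the following consequence. Suppose the matrices $(\Xi_\theta-b_{N,\theta}I)/s_N$ converge jointly in law, with $s_N\ge1$. Then the $(\widehat\lambda^\theta_i-b_{N,\theta})/s_N$ converge jointly to the eigenvalues of the limits.

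For $V_\theta=e_1$ and $\mathbb E|w|^4<\infty$, the limit is $W_{11}$ plus an independent centered Gaussian of variance
$$\frac{\mathbb E|w|^4-1-2/\beta}{\theta^2}+\frac{2/\beta}{\theta^2-1}.$$
This is Theorem 2.2 of [6]. Without a fourth moment, new limit laws appear.

**Corollary 2.** *Assume (S) and $\mathbb P(|w|>t)\sim c_*t^{-\alpha}$ with $3<\alpha<4$. Let $\theta$ be a simple spike with unit eigenvector $v$, and put*
$$s_N=N^{-1/2}\Big(\sum_{i<j}(|v_i|^2+|v_j|^2)^{\alpha/2}\Big)^{2/\alpha}\asymp N^{2/\alpha-1/2}\|v\|_\alpha^2 .$$
*Let $\mathcal S$ be the centered $\alpha/2$-stable variable whose Lévy measure lives on $(0,\infty)$ and has tail $c_*x^{-\alpha/2}$.*

*If $s_N\to\infty$, then $\widehat\lambda_1^\theta/s_N\Rightarrow\mathcal S/\theta$. If $s_N\to s\in[0,\infty)$, then, with independent summands,*
$$\widehat\lambda_1^\theta-\frac{\langle v,Kv\rangle}{\theta^2N}\ \Rightarrow\ \frac s\theta\,\mathcal S+\mathcal N\Big(0,\frac2\beta\,\frac{\theta^2}{\theta^2-1}\Big).$$

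So $v=e_1$ gives stable fluctuations of order $N^{2/\alpha-1}$, while a flat $v$ gives Gaussian fluctuations of order $N^{-1/2}$.

**Theorem 3.** *Assume (D). Let $A=\theta vv^*$ with $\theta>1$ and $\|v\|=1$. Suppose that either*

*(i) $\liminf_N\|v\|_\infty>0$, or*

*(ii) $w$ has a symmetric law and $c\le\sqrt N|v_i|\le C$ for all $i$.*

*Then the supremum of $|\langle u,v\rangle|$ over all unit eigenvectors $u$ of $M$ tends to zero in probability.*

These cases include both rank-one deformations studied in [6]. Hence Theorem 1(a) fails below tail index 3.

Here is a heuristic for the exponent. Large entries create about $N^{2-\alpha/2}$ eigenvalues near $\rho_\theta$, each coupled to the outlier with strength $N^{-1/2}$. Their spacing exceeds this coupling exactly when $\alpha>3$.

We do not treat the critical index $\alpha=3$, spikes depending on $N$, or almost sure convergence.

**Methods and credit.** We add rows one at a time while moving the spectral parameter, so that resolvent entries become martingales up to small errors. This combines row martingales, as in [3], with the method of characteristics, as in [17]. We then restore the large entries by a weighted perturbation bound.

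Separating sparse large entries is standard [2, 12]. We use the finite-rank reduction of [5] and the spectral measure viewpoint of [13]. The proof of Theorem 3 counts resonances, in the spirit of [1].

## 2. Truncation

Let $\ell=\ell_N\to\infty$ and $p=\mathbb P(|w|>\ell)$. For $i<j$, realize
$$W_{ij}=(1-\chi_{ij})S_{ij}+\chi_{ij}L_{ij}$$
with all variables independent. Here $\chi_{ij}$ is Bernoulli($p$), and $S_{ij}$ and $L_{ij}$ have the law of $w$ conditioned on $|w|\le\ell$ and $|w|>\ell$, respectively.

Let $X^0$ and $H$ be the Hermitian matrices with the same diagonal as $X$ and with
$$X^0_{ij}=\frac{S_{ij}}{\sqrt N},\qquad H_{ij}=\frac{S_{ij}-\mathbb ES_{ij}}{\sqrt{N\operatorname{Var}S_{ij}}}\qquad(i<j).$$
Put $Y=X-X^0$. We use two choices of $\ell$.

**Choice A.** Take $\ell=\log N$, with no tail assumption beyond finite variance.

**Choice B.** Assume (S). Then $\mathbb P(t\le|w|\le2t)=o(t^{-3})$, so $\mathbb P(|w|>t)=o(t^{-3})$. Let $\ell/\sqrt N\to0$ so slowly that
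$$\mathbb E[|w|^j;|w|>\ell]=o(N^{(j-3)/2}),\qquad j=0,1,2. \tag{2.1}$$
If (T) holds, also require $N^2p\to0$. We then have $\mathbb ES_{ij}=o(N^{-1})$ and $\operatorname{Var}S_{ij}=1+o(N^{-1/2})$. Moreover $\mathbb E|S_{ij}|^3\le C\log N$ and $\mathbb E|S_{ij}|^4\le C\ell$.

For either choice, put $\kappa=N\,\mathbb E|H_{12}|^4$. For $i\ne j$,
$$\mathbb E|H_{ij}|^2=\frac1N,\quad \|H_{ij}\|_{L^\infty}\to0,\quad \mathbb E|H_{ij}|^3\le \frac{C\log N}{N^{3/2}},\quad \frac1N\le\kappa=o(N^{-1/2}). \tag{2.2}$$
Also, $N|H_{ij}|^2$ is uniformly integrable, and $N\,\mathbb EH_{ij}^2\to0$ if $\beta=2$.

Let $H^{[n]}$ be the top-left $n\times n$ minor of $H$, and put $t_n=n/N$.

**Lemma 4.** *For either choice, and after any deterministic relabelling of coordinates, there is $\gamma_N\to0$ such that whp $\|H^{[n]}\|\le2\sqrt{t_n}+\gamma_N$ for all $n$.*

*Proof.* We use [4, Theorem 2.7 and (2.4)], which give the following. Let $B$ be $n\times n$ Hermitian with independent centered entries, $\mathbb E|B_{ij}|^2\le1/n$ and $|B_{ij}|\le1/q$, where $1\le q\le n^{1/10}$. Then
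$$\mathbb E\|B\|\le2+C\sqrt{\log n}/q,\qquad \mathbb P(\|B\|\ge\mathbb E\|B\|+s)\le2e^{-cq^2s^2}.$$

The diagonal of $H$ has norm $o_P(1)$. Let $H'$ consist of the off-diagonal entries of modulus above $N^{-1/10}$. Each entry is of this kind with probability at most $CN^{-6/5}$. So whp every row contains at most five of them, and $\|H'\|+\|\mathbb EH'\|=o_P(1)$.

Applying the cited bound to the remaining centered matrix gives $\|H^{[\lceil tN\rceil]}\|\le2\sqrt t+o_P(1)$ for each fixed $t\in(0,1]$. Monotonicity of $\|H^{[n]}\|$ in $n$ makes this uniform. ∎

In particular, for Choice B,
$$\|X^0-H\|=o_P(N^{-1/2}). \tag{2.3}$$

## 3. The resolvent of the truncated matrix

Either choice of $\ell$ is allowed in this section. Define $\Delta^H,K^H$ like $\Delta,K$, with $\sqrt NH$ in place of $W$. For any real $\theta$ with $|\theta|>1$, put
$$B_\theta=\sqrt NH+\frac{\Delta^H}{\theta}+\frac{K^H}{\theta^2N},$$
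$$Z(\theta,v)=\theta^2\sqrt N\big\langle v,\big((\rho_\theta-H)^{-1}-\theta^{-1}\big)v\big\rangle-\langle v,B_\theta v\rangle,$$
$$\mathcal C(\theta,v;\theta',v')=\frac2\beta\Big(\frac{|\langle v,v'\rangle|^2}{\theta\theta'-1}-\frac1{\theta\theta'}\sum_j|v_j|^2|v_j'|^2\Big).$$

**Proposition 5.** *Take a fixed number of deterministic triples $(c_\nu,\theta_\nu,v^\nu)$, possibly depending on $N$. Suppose the $c_\nu$ are real and bounded, the $\theta_\nu$ lie in a compact subset of $\mathbb R\setminus[-1,1]$, and the $v^\nu$ are unit vectors, real if $\beta=1$. Put*
$$\mathcal L=\sum_\nu c_\nu\langle v^\nu,B_{\theta_\nu}v^\nu\rangle,\qquad Z=\sum_\nu c_\nu Z(\theta_\nu,v^\nu),$$
$$\sigma^2=\sum_{\nu,\nu'}c_\nu c_{\nu'}\,\mathcal C(\theta_\nu,v^\nu;\theta_{\nu'},v^{\nu'}).$$
*Then $Z=O_P(1)$ and $\mathbb Ee^{i(\mathcal L+Z)}-e^{-\sigma^2/2}\,\mathbb Ee^{i\mathcal L}\to0$.*

The variable $\mathcal L$ need not be tight.

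### 3.1 Estimates for one row

Let $x$ have at most $N$ independent centered coordinates, with $|x_j|\le1$, $\mathbb E|x_j|^2=1/N$ and $\mathbb E|x_j|^4\le\kappa/N$. Expanding the square gives, for every deterministic $B$,
$$\mathbb E\Big|x^*Bx-\frac1N\operatorname{Tr}B\Big|^2\le\frac\kappa N\sum_j|B_{jj}|^2+\frac2{N^2}\operatorname{Tr}B^*B. \tag{3.1}$$

**Lemma 6.** *Let $R=R^*$ and $b$ be deterministic with bounded norms. Let $d$ be real, centered and independent of $x$, with $\mathbb Ed^2\le C/N$. Put $y=x^*b$ and $\xi=d+x^*Rx-N^{-1}\operatorname{Tr}R$. Then*
$$\mathbb E\xi^2\le C\kappa,\qquad \mathbb E|y|^4+\mathbb E|y\xi|^2\le C\kappa/N.$$
*Moreover, $|y|^2\xi=F'+F''$, where $\mathbb E|F'|\le C\kappa/N$, $\mathbb EF''=0$ and $\mathbb E|F''|^2\le C\kappa^2/N$.*

*Proof.* The bounds on $\mathbb E\xi^2$ and $\mathbb E|y|^4$ follow from (3.1). The terms $yd$ and $|y|^2d$ are centered, with second moments $O(N^{-2})$ and $O(\kappa N^{-2})$. We may therefore take $d=0$.

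Let $y_j,\xi_j$ be the values of $y,\xi$ at $x_j=0$, and put $f_j=\sum_{l\ne j}R_{jl}x_l$. These are independent of $x_j$, and
$$y-y_j=b_j\bar x_j,\qquad \xi-\xi_j=2\operatorname{Re}(\bar x_jf_j)+R_{jj}|x_j|^2 .$$
The variables $y_j,f_j$ obey the moment bounds for $y$, and $\xi_j$ obeys the bound for $\xi$. We use the Efron–Stein inequality in the form $\operatorname{Var}F\le\sum_j\mathbb E\big|F-F|_{x_j=0}\big|^2$.

For $F=y\xi$, the $j$th difference is at most
$$C|b_jx_j|(|\xi_j|+|f_j|+|x_j|)+C|y_j|(|x_jf_j|+|x_j|^2).$$
Its second moment is at most $C(|b_j|^2+N^{-1})\kappa/N$. Also $|\mathbb Ey\xi|^2\le C\kappa/N$ by Cauchy–Schwarz. This bounds $\mathbb E|y\xi|^2$. Deleting coordinate $j$ gives the same bound for $\mathbb E|y_j\xi_j|^2$.

Now take $F=|y|^2\xi-\sum_j|b_j|^2R_{jj}|x_j|^4$. The $j$th difference is at most a constant times
$$|b_jx_jy_j|(|\xi_j|+|f_j|+|x_j|)+|b_jx_j|^2(|\xi_j|+|f_j|)+|y_jx_j|^2+|y_j|^2|x_jf_j|.$$
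The second moments of the first three terms sum over $j$ to $O(\kappa^2/N)$. For the last term, Jensen's inequality in $x_j$ bounds the sum by
$$\frac1N\mathbb E|y|^4\sum_j|f_j|^2\le\frac CN\mathbb E|y|^4\|x\|^2\le\frac CN\sum_j\Big(\frac{\mathbb E|y_j|^4}N+|b_j|^4\frac\kappa N\Big)\le\frac{C\kappa}{N^2}.$$
Hence $\operatorname{Var}F\le C\kappa^2/N$.

Finally, $\mathbb E|y|^2\xi$ is the covariance of two quadratic forms. Their diagonal parts contribute $O(\kappa/N)$. Their off-diagonal parts contribute $N^{-2}$ times two bounded bilinear forms in the off-diagonal part of $R$. Thus $|\mathbb EF|\le C\kappa/N$, and we may take $F''=F-\mathbb EF$. ∎

### 3.2 Proof of Proposition 5

Relabel the coordinates so that $\varpi_n=\sum_\nu|v_n^\nu|^2$ is nonincreasing. Then $\varpi_n\le C/n$. Steps 1–3 do not use this ordering, and hold for every deterministic complex unit vector $v$. All constants are locally uniform in $\theta$.

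Put $g=1/\theta$ and $z_n=\theta+gt_n$. Then $z_N=\rho_\theta$ and
$$|z_n|-2\sqrt{t_n}=(|\theta|-\sqrt{t_n})^2/|\theta|\ge c.$$
Let $\Omega_n$ be the event that the bound in Lemma 4 holds for the first $n$ minors. Write $\mathbb E_n$ for expectation given $H^{[n]}$.

On $\Omega_n$ put $G_n=(z_n-H^{[n]})^{-1}$. Put $R_n=(z_n-H^{[n-1]})^{-1}$ on $\Omega_{n-1}$, and $R_n=gI$ otherwise. These matrices are uniformly bounded. Vectors are restricted to initial coordinates when needed.

At step $n$, write
$$x=(H_{jn})_{j<n},\quad b=R_nv,\quad \tilde b=(R_n-g)v,\quad y_n=x^*b,$$
$$\xi_n=H_{nn}+x^*R_nx-\tfrac1N\operatorname{Tr}R_n,\quad \mu_n=\tfrac1N\operatorname{Tr}R_n-gt_n,\quad \delta_n=\xi_n+\mu_n .$$
On $\Omega_n$ we have $G_{n-1}=R_n+gR_n^2/N+O(N^{-2})$ in operator norm. Block inversion therefore gives
$$G_n-G_{n-1}\oplus0=\frac1{\theta-\delta_n}\binom{R_nx}{1}\binom{R_nx}{1}^{*}-\frac gNR_n^2\oplus0+O(N^{-2}). \tag{3.2}$$
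Since $(\theta-\delta_n)^{-1}=(G_n)_{nn}$ is bounded, it equals both $g+O(|\delta_n|)$ and $g+g^2\delta_n+O(\delta_n^2)$.

**Step 1: the trace.** Put
$$\Upsilon_n=\tfrac1N\operatorname{Tr}G_n-gt_n,\qquad r_n=\tfrac1N\operatorname{Tr}R_n^2,\qquad \xi_n'=x^*R_n^2x-r_n.$$
On $\Omega_{n-1}$ we have $\mu_n=\Upsilon_{n-1}+O(1/N)$. Taking the trace in (3.2) gives
$$N(\Upsilon_n-\Upsilon_{n-1})=g^2(1+r_n)\xi_n+g\xi_n'+O\big(|\Upsilon_{n-1}|+\xi_n^2+\xi_n'^2+N^{-1}\big).$$
The first two terms are martingale differences of variance $O(\kappa)$. Doob's inequality and the discrete Gronwall lemma give
$$\mathbb E\max_n\mathbf 1_{\Omega_n}|\Upsilon_n|\le C(\sqrt{\kappa/N}+\kappa)\le C\kappa.$$
The variable $\mu_n$ is bounded, and equals $-g/N$ off $\Omega_{n-1}$. Hence
$$\mathbb E|\mu_n|+\mathbb E\mu_n^2\le C\kappa. \tag{3.3}$$

**Step 2: quadratic forms.** By (3.2), the $n$th increment of $\langle v,(G_n-g)v\rangle$ is
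$$|v_n+y_n|^2(g+g^2\xi_n)-g|v_n|^2-\frac gN\|b\|^2+O\big((|v_n|^2+|y_n|^2)(|\mu_n|+\xi_n^2)+N^{-2}\big).$$
By Lemma 6 and (3.3), the errors sum to $O(\kappa)$ in $L^1$. By Lemma 6 and orthogonality of martingale differences, the same holds for the sums of $|y_n|^2\xi_n$ and of $\bar v_n(y_n\xi_n-\mathbb E_{n-1}y_n\xi_n)$.

Thus on $\Omega_m$, up to an $L^1$ error $O(\kappa)$,
$$\begin{aligned}\langle v,(G_m-g)v\rangle=\sum_{n\le m}\Big[&2g\operatorname{Re}(\bar v_ny_n)+g\Big(|y_n|^2-\frac{\|b\|^2}N\Big)\\&+g^2|v_n|^2\xi_n+2g^2\operatorname{Re}\big(\bar v_n\mathbb E_{n-1}y_n\xi_n\big)\Big].\end{aligned} \tag{3.4}$$
The first three sums are martingales of variance $O(\kappa)$. The fourth is at most $C\|v\|_1\sqrt{\kappa/N}\le C\sqrt\kappa$. By polarization, for all deterministic $a,a'$ and all $n$,
$$\mathbb E|\langle a,(R_n-g)a'\rangle|\le C\sqrt\kappa\,\|a\|\|a'\|. \tag{3.5}$$
The same bound holds for $G_N$ on $\Omega_N$.

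**Step 3: individual coordinates.** On $\Omega_{n-1}$, apply block inversion to $R_n$ at a coordinate $j<n$. Let $y^{(j)},\xi^{(j)}$ be the variables of Lemma 6 formed from column $j$ and the resolvent of the minor without $j$. The trace of that resolvent differs from $\operatorname{Tr}R_n$ by $O(1)$, so
$$|(R_n)_{jj}-g|\le C(|\xi^{(j)}|+|\mu_n|+N^{-1}),\qquad \tilde b_j=((R_n)_{jj}-g)v_j+(R_n)_{jj}y^{(j)}.$$
The event $\Omega_{n-1}$ implies the norm bound $2\sqrt{t_{n-1}}+\gamma_N$ for this minor, and that bound is independent of column $j$. Lemma 6 and (3.3) therefore give
$$\mathbb E|(R_n)_{jj}-g|^2\le C\kappa,\qquad \mathbb E|\tilde b_j|^2\le C\kappa,\qquad \mathbb E|\tilde b_j|^4\le C\kappa(|v_j|^4+N^{-1}). \tag{3.6}$$
Consequently,
$$\sum_{j<n}\mathbb E\big||b_j|^2-g^2|v_j|^2\big|^2\le C\kappa. \tag{3.7}$$

**Step 4: extracting $B_\theta$.** Now let $(\theta,v)$ be one of the pairs $(\theta_\nu,v^\nu)$. We treat the four terms of (3.4), with $m=N$, in turn.

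1. Write $y_n=gx^*v+x^*\tilde b$.

2. The diagonal part of $|y_n|^2-\|b\|^2/N$ is $\sum_j|b_j|^2(|x_j|^2-N^{-1})$. Replace $|b_j|^2$ by $g^2|v_j|^2$. By (3.7), the total error is a martingale of variance $O(\kappa^2)$.

3. Replace $\xi_n$ by $H_{nn}+g\sum_j(|x_j|^2-N^{-1})$. By (3.1) and (3.6), the total error is a martingale of variance at most $C\sum_n|v_n|^4(\kappa^2+nN^{-2})$. This is $O(\kappa^2)$ because $n|v_n|^2\le C$.

4. We have $\mathbb E_{n-1}y_n\xi_n=N^{-3/2}\sum_{j<n}K^H_{nj}(R_n)_{jj}b_j$, and
$$(R_n)_{jj}b_j=g^2v_j+g\tilde b_j+((R_n)_{jj}-g)b_j .$$
Since $|K^H_{nj}|\le C\log N$, the bounds (3.5) and (3.6) show that the last two terms contribute $O(\sqrt{\kappa/N}\log N)$ in $L^1$ in total.

All these errors are $o_P(N^{-1/2})$. Multiplying (3.4) by $\theta^2\sqrt N$, the explicit terms add up to $\langle v,B_\theta v\rangle$. What remains is
$$Z(\theta,v)=\sum_n\zeta_n(\theta,v)+o_P(1),$$
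where
$$\zeta_n(\theta,v)=\theta\sqrt N\Big(2\operatorname{Re}(\bar v_nx^*\tilde b)+\sum_{j\ne l}\bar x_jb_j\bar b_lx_l\Big).$$

**Step 5: covariances.** Let primes refer to a second pair $(\theta',v')$. Put
$$h=gg',\qquad a_n=\sum_{j\le n}\bar v_jv_j',\qquad \hat a_n=\sum_{j\le n}|v_jv_j'|^2,\qquad \Phi(t)=\frac{th}{1-th}.$$
On $\Omega_{n-1}$, the resolvent identity reads $R_n-R_n'=(\theta'-\theta)(1-t_nh)R_nR_n'$. With (3.5), it gives, uniformly in $n$ and in $L^1$,
$$\langle b,b'\rangle=\frac{h\,a_{n-1}}{1-t_nh}+o(1),\qquad \langle\tilde b,\tilde b'\rangle=h\,\Phi(t_n)a_{n-1}+o(1).$$
If $|\theta-\theta'|<\kappa^{1/4}$, we first move $\theta'$ by $2\kappa^{1/4}$, which changes both sides by $O(\kappa^{1/4})$. Also, (3.7) gives $\sum_j|b_jb_j'|^2=h^2\hat a_{n-1}+o(1)$.

The linear and quadratic parts of $\zeta_n$ are orthogonal. Hence, up to $L^1$ errors $o(\varpi_n+N^{-1})$,
$$\begin{aligned}\frac\beta2\mathbb E_{n-1}\zeta_n(\theta,v)\zeta_n(\theta',v')&=\frac2h\operatorname{Re}\big(v_n\bar v_n'\langle\tilde b,\tilde b'\rangle\big)+\frac{|\langle b,b'\rangle|^2-\sum_j|b_jb_j'|^2}{hN}\\&=2\Phi(t_n)\operatorname{Re}(v_n\bar v_n'a_{n-1})+\frac{\Phi'(t_n)|a_{n-1}|^2-h\hat a_{n-1}}N .\end{aligned}$$
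Here $\Phi'$ is the derivative of $\Phi$. The last expression is the $n$th increment of $\Phi(t_n)|a_n|^2-ht_n\hat a_n$, up to $O(t_n\varpi_n^2+N^{-2})$. These errors sum to $O(1/N)$, so the conditional covariances sum to $\mathcal C(\theta,v;\theta',v')+o(1)$.

Put $\zeta_n=\sum_\nu c_\nu\zeta_n(\theta_\nu,v^\nu)$ and $\sigma_n^2=\mathbb E\zeta_n^2$. We have shown
$$\sum_n\mathbb E\big|\mathbb E_{n-1}\zeta_n^2-\sigma_n^2\big|\to0,\qquad \sum_n\sigma_n^2-\sigma^2\to0. \tag{3.8}$$
In particular, $Z=O_P(1)$.

**Step 6: normality and independence.** On $\Omega_{n-1}$ we have $R_n-g=gR_n(H^{[n-1]}-gt_n)$. Hence $\|\tilde b\|\le C(\sqrt{t_n}+\gamma_N)$. As a polynomial in the $\sqrt Nx_j$ and their conjugates, $\zeta_n$ therefore has coefficient $\ell^2$ norm at most $C\tau_n$, where
$$\tau_n^2=N^{-1}+\gamma_N^2\varpi_n .$$

Split each $\sqrt Nx_j$ into a bounded centered part and a centered part of variance at most $\epsilon$. This splits $\zeta_n/\tau_n$ into a part bounded in $L^4$ and a part of variance $O(\epsilon)$. So $\zeta_n^2/\tau_n^2$ is uniformly integrable. Since $\max_n\tau_n\to0$ and $\sum_n\tau_n^2\le C$,
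$$\sum_n\mathbb E[\zeta_n^2;|\zeta_n|>\epsilon]\to0\qquad\text{for every }\epsilon>0. \tag{3.9}$$

Up to an additive constant, $\mathcal L=\sum_n\mathcal L_n$, where $\mathcal L_n=\sum_{j\le n}\mathcal L_{jn}$ and $\mathcal L_{jn}$ depends only on $H_{jn}$. Put
$$\phi_n=\mathbb Ee^{i\mathcal L_n},\qquad q_n=1-|\phi_n|^2=\operatorname{Var}e^{i\mathcal L_n},\qquad \pi_n=\prod_{m>n}|\phi_m|.$$
A telescoping sum gives $\sum_n\pi_nq_n\le2$. Replacing one factor at a time, we also get
$$\Big|\mathbb Ee^{i\sum(\mathcal L_n+\zeta_n)}-\prod_n\phi_ne^{-\sigma_n^2/2}\Big|\le\sum_n\pi_n\,\mathbb E\big|\mathbb E_{n-1}e^{i(\mathcal L_n+\zeta_n)}-\phi_ne^{-\sigma_n^2/2}\big|.$$
By Taylor expansion, (3.8) and (3.9), the right side is at most
$$\sum_n\pi_n\,\mathbb E\big|\mathbb E_{n-1}e^{i\mathcal L_n}\zeta_n\big|+\sum_n\pi_n\,\mathbb E\big[|e^{i\mathcal L_n}-\phi_n|\zeta_n^2\big]+o(1).$$
Splitting at $|\zeta_n|=\epsilon$ bounds the second sum by $C\epsilon\sum_n\pi_n\sqrt{q_n}\,\tau_n+o(1)\le C\epsilon+o(1)$.

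For the first sum, consider first the linear part of $\zeta_n$. By Bessel's inequality, the deterministic vectors $\sqrt N\,\mathbb E[e^{\pm i\mathcal L_n}x]$ have norm at most $\sqrt{q_n}$. By (3.5), this part contributes at most $C\sum_n\pi_n\sqrt{\varpi_nq_n\kappa}=O(\sqrt\kappa)$.

For the quadratic part, put $q_{jn}=\operatorname{Var}e^{i\mathcal L_{jn}}$. Independence gives
$$\sum_{j\ne l}\big|N\,\mathbb Ee^{i\mathcal L_n}\bar x_jx_l\big|^2\le\sum_{j\ne l}q_{jn}q_{ln}\prod_{m\ne j,l}(1-q_{mn})\le2q_n^2 .$$
To see the last inequality, consider independent trials with success probabilities $q_{jn}$. The probability of at least one success is $q_n$. Conditioning on the first success shows that the probability of at least two is at most $q_n^2$.

So the quadratic part contributes at most $CN^{-1/2}\sum_n\pi_nq_n\to0$. This proves Proposition 5. ∎

## 4. Spectral measures

Let $g_{sc}(z)=\int(z-x)^{-1}\,d\mu_{sc}(x)$, where $\mu_{sc}$ is the semicircle law on $[-2,2]$. Then $g_{sc}(\rho_\theta)=1/\theta$ and $g_{sc}'(\rho_\theta)=-1/(\theta^2-1)$.

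**Lemma 7.** *Let $v$ be a deterministic unit vector with $Av=\theta v$, where $\theta$ is zero or a spike. Under finite variance alone, the spectral measure of $M$ at $v$ converges weakly in probability. The limit has a density on $[-2,2]$ and, if $\theta$ is a spike, one further atom of mass $1-\theta^{-2}$ at $\rho_\theta$. The same holds for $X^0+A$ with Choice B.*

*Proof.* By Step 2, $\langle a,(z-H)^{-1}a\rangle\to g_{sc}(z)$ in probability for deterministic unit vectors $a$ and real $|z|>2$. By Lemma 4, the spectral measure of $H$ at $a$ then converges to $\mu_{sc}$. So the convergence also holds for nonreal $z$. For Choice B, it passes to $X^0$ by (2.3).

To pass to $X$, use Choice A. The matrix $\bar X=\mathbb E[X\mid X^0]$ has off-diagonal entries $(1-p)(S_{ij}-\mathbb ES_{ij})/\sqrt N$. Hence $\|\bar X-H\|=o_P(1)$.

Given $X^0$, the entries of $X-\bar X$ above the diagonal are independent and centered. Their variances are at most $4N^{-1}\mathbb E[|w|^2;|w|>\ell]=o(1/N)$. It follows that $\|(X-H)(z-H)^{-1}a\|=o_P(1)$, and the resolvent identity gives the convergence for $X$.

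Polarization and the Woodbury formula now give
$$\langle v,(z-M)^{-1}v\rangle\to\frac{g_{sc}(z)}{1-\theta g_{sc}(z)},$$
and likewise for $X^0+A$. This is the Stieltjes transform of the stated measure, whose density is $\sqrt{4-x^2}/(2\pi(1-\theta x+\theta^2))$. ∎

## 5. Proofs of Theorem 1 and Corollary 2

Use Choice B and put $M^0=X^0+A$. Fix a spike $\theta$, and drop the index from $k_\theta,V_\theta,\rho_\theta$.

### 5.1 The outliers of $M^0$

For real $|z|>\|X^0\|$ put $F(z)=U^*(z-X^0)^{-1}U-D^{-1}$. The map $\psi\mapsto DU^*\psi$ is an isomorphism from $\ker(z-M^0)$ onto $\ker F(z)$.

Since $\mathbb E|w|^{32/11}<\infty$, the von Bahr–Esseen inequality gives $\|\Delta^H_{ii}\|_{L^{16/11}}\le CN^{3/16}$. Thus $\langle v,B_\theta v\rangle=O_P(N^{3/16})$ for deterministic unit $v$. Proposition 5 and (2.3) yield
$$F(z)=g_{sc}(z)-D^{-1}+O_P(N^{-5/16}) \tag{5.1}$$
for deterministic $z=z_N$ in compact subsets of $\mathbb R\setminus[-2,2]$.

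On such sets $F'''$ is bounded whp. A symmetric difference quotient with step $N^{-5/48}$ therefore gives
$$F'(\rho)=g_{sc}'(\rho)+O_P(N^{-5/24}).$$

On a small fixed interval $I$ around $\rho$, whp $-C\le F'(z)\le-c$. By (5.1), exactly $k$ ordered eigenvalues of $F(z)$ vanish in $I$, each once. Their zeros $E_1\ge\dots\ge E_k$ are the eigenvalues of $M^0$ in $I$, and $E_i-\rho=O_P(N^{-5/16})$.

At $z=E_i$, the off-diagonal blocks of $F(z)$ are $O_P(N^{-5/16})$, and the block complementary to the $\theta$-block has bounded inverse. So the $k$ small eigenvalues of $F(z)$ agree with those of its $\theta$-block up to $O_P(N^{-5/8})$. That block equals
$$V^*\big((\rho-X^0)^{-1}-\theta^{-1}\big)V-\frac{z-\rho}{\theta^2-1}+O_P(N^{-25/48}).$$
Define $\widehat\Xi_\theta=\theta^2\sqrt N\,V^*((\rho-H)^{-1}-\theta^{-1})V$. Since $25/48>1/2$, we obtain
$$\frac{\sqrt N(E_i-\rho)}{1-\theta^{-2}}=\lambda_i(\widehat\Xi_\theta)+o_P(1). \tag{5.2}$$

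Next, (2.1) implies, for $i\ne j$,
$$\mathbb E|\sqrt NY_{ij}|=o(N^{-1}),\qquad \mathbb E\big||W_{ij}|^2-N|H_{ij}|^2\big|=o(N^{-1/2}),\qquad K_{ij}-K^H_{ij}=o(1).$$
The last estimate uses $\mathbb E[|w|^3;\ell<|w|\le\sqrt N]\le N^{3/2}p\to0$. Together with (2.3), these give
$$V^*B_\theta V=V^*\Big(W+\frac\Delta\theta+\frac K{\theta^2N}\Big)V+o_P(1).$$

The Gaussian quadratic forms $\langle v,\sum_n\theta^{-n}\Gamma_nv\rangle$ have covariance $\mathcal C$. Diagonalizing each $T_\theta$ and applying Proposition 5 therefore proves the characteristic function statement in (b).

### 5.2 Restoring the large entries

**Lemma 8.** *Let $E$ be a real function of $X^0$ with $E\to\rho$ in probability. Then whp $E$ is not an eigenvalue of $X$, and $Q=(E-X)^{-1}-(E-X^0)^{-1}$ satisfies*
$$\|Q\|=o_P(\sqrt N),\qquad \|QU\|=o_P(1),\qquad \|U^*QU\|=o_P(N^{-1/2}).$$

*Proof.* Condition on $X^0$ throughout. We may assume $\|X^0\|+c\le|E|\le C$. Then $R=(E-X^0)^{-1}$ is definite, and both $R$ and $R^{-1}$ are bounded. Write $R=R^d+R^o$ for its diagonal and off-diagonal parts.

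For $i<j$ define
$$t_{ij}=\sqrt{\frac N{R_{ii}R_{jj}}}\asymp\sqrt N,\qquad \omega_{ij}=\omega_{ji}=\chi_{ij}\Big(1+\frac{\sqrt N}{1+\big||L_{ij}|-t_{ij}\big|}\Big).$$
These weights are independent and at most $2\sqrt N$. By (S) and (2.1), there is a deterministic $\epsilon_N\to0$ such that
$$\mathbb E\omega_{ij}\le\epsilon_NN^{-3/2}.$$

Whp the pairs with $\chi_{ij}=1$ form a matching, because $N^3p^2\to0$. Whp they also all satisfy
$$\big||L_{ij}|-t_{ij}\big|\ge1+2|S_{ij}|. \tag{5.3}$$
Indeed, a failure forces $\omega_{ij}\ge\sqrt N/(2+2|S_{ij}|)$. By Markov's inequality, the total failure probability is at most $\epsilon_NN^{-2}\sum_{i<j}(2+2|S_{ij}|)$. This is $O(\epsilon_N)$, since $\sum_{i<j}|S_{ij}|^2\le N^2\|X^0\|^2$.

Work on these events. For a matched pair put $y=Y_{ij}=(L_{ij}-S_{ij})/\sqrt N$. By (5.3),
$$\big|\sqrt N|y|-t_{ij}\big|\ge\tfrac12\big(1+\big||L_{ij}|-t_{ij}\big|\big).$$
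Hence $\mathcal T_0=(1-YR^d)^{-1}Y$ exists. It is block diagonal, with nonzero blocks
$$\frac1{1-|y|^2R_{ii}R_{jj}}\begin{pmatrix}|y|^2R_{jj}&y\\ \bar y&|y|^2R_{ii}\end{pmatrix}$$
of norm at most $C\omega_{ij}$. Put $\omega_i=\sum_{j\ne i}\omega_{ij}$ and $\mathcal D=\operatorname{diag}(\sqrt{\omega_i})$. Then $\mathcal T_0=\mathcal DB\mathcal D$ with $\|B\|\le C$.

For $i\ne j$,
$$\mathbb E\omega_i\le\epsilon_NN^{-1/2},\qquad \mathbb E\omega_i\omega_j\le\mathbb E\omega_i\,\mathbb E\omega_j+\mathbb E\omega_{ij}^2\le C\epsilon_N/N .$$
Therefore
$$\mathbb E\|\mathcal DR^o\mathcal D\|_{HS}^2\le C\epsilon_N,\quad \mathbb E\|\mathcal D\|_{HS}^2\le\epsilon_N\sqrt N,\quad \mathbb E\|\mathcal DRU\|_{HS}^2\le \frac{C\epsilon_N}{\sqrt N}. \tag{5.4}$$
By the first bound, whp $1-B\mathcal DR^o\mathcal D$ has an inverse of norm at most 2. The factorization $1-YR=(1-YR^d)(1-\mathcal T_0R^o)$ then shows that $E-X$ is invertible and
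$$Q=R(1-YR)^{-1}YR=R\mathcal D\,(1-B\mathcal DR^o\mathcal D)^{-1}B\,\mathcal DR .$$
The other two bounds in (5.4) give all three claims. ∎

### 5.3 Completion of the proof of Theorem 1

Let $\psi_1,\dots,\psi_k$ be orthonormal eigenvectors of $M^0$ for $E_1,\dots,E_k$, and let $P^0$ project onto their span. By Lemma 7, $V^*P^0V\to(1-\theta^{-2})I$.

Apply Lemma 8 at $E=E_i$. The vector $\tilde\psi_i=(E_i-X)^{-1}A\psi_i=\psi_i+QA\psi_i$ satisfies
$$\|\tilde\psi_i-\psi_i\|=o_P(1),\qquad \|(E_i-M)\tilde\psi_i\|=\|AQA\psi_i\|=o_P(N^{-1/2}).$$
So there are intervals $I_i$ centered at $E_i$, of deterministic length $o(N^{-1/2})$, such that
$$\|\psi_i-\mathbf 1_{I_i}(M)\psi_i\|=o_P(1). \tag{5.5}$$

Conversely, suppose $Mu=\lambda u$ with $\|u\|=1$ and $\lambda\in I_i$. By Lemma 8, uniformly in such $u$,
$$u=(E_i-X)^{-1}\big(Au+(E_i-\lambda)u\big)=(E_i-X^0)^{-1}Au+o_P(1).$$
Thus $\|(E_i-M^0)u\|=o_P(1)$. The other eigenvalues of $M^0$ lie outside $I$, so $\|P^0u\|=1-o_P(1)$.

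Let $P$ be the spectral projection of $M$ onto $\bigcup_iI_i$. Since $\operatorname{Tr}PP^0\le k$, the last estimate gives $\operatorname{rank}P\le k$ whp. By (5.5), whp the rank is exactly $k$, and $\|P-P^0\|=o_P(1)$. Let the $u_i^\theta$ be an ordered orthonormal eigenbasis of its range.

Apply (5.5) to $\psi_1,\dots,\psi_j$. It shows that at least $j$ of these $k$ eigenvalues lie in $I_1\cup\dots\cup I_j$. Likewise, at least $k-j+1$ lie in $I_j\cup\dots\cup I_k$. Hence $\lambda_j^\theta=E_j+o_P(N^{-1/2})$. With (5.2), this proves (b) and the first sentence of (a).

For each column $v$ of $V$, subtract $\sum_i|\langle v,u_i^\theta\rangle|^2\delta_{\lambda_i^\theta}$ from the spectral measure of $M$ at $v$. By Lemma 7, the remainder converges weakly to an atomless measure. Its largest atom therefore tends to zero, which completes (a).

Under (T), whp $M=M^0$. By equicontinuity, $F(z)\to g_{sc}(z)-D^{-1}$ in probability, uniformly on compact subsets of $\mathbb R\setminus[-2,2]$. This limit is singular only at the points $\rho_\theta$. Since $\|M^0\|\le C$ whp, there are no other outliers.

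If (T) fails, then for each $C'$ we have $\limsup_NN^2\,\mathbb P(|w|>C'\sqrt N)>0$. So along a subsequence, $\max_{i<j}|X_{ij}|>C'$ with probability bounded below. Finally,
$$\lambda_1(M)\ge\max_{i<j}|X_{ij}|-\max_i|X_{ii}|-\|A\|.$$
This proves (c). ∎

### 5.4 Proof of Corollary 2

We can write
$$\frac{\langle v,\Delta v\rangle}{s_N}=\sum_{i<j}a_{ij}(|W_{ij}|^2-1),$$
where $a_{ij}\ge0$, $\sum a_{ij}^{\alpha/2}=1$ and $\max a_{ij}^{\alpha/2}\le C/N$.

The variable $|w|^2-1$ lies in the domain of normal attraction of $\mathcal S$. That is, $\log\mathbb Ee^{it(|w|^2-1)}\sim\log\mathbb Ee^{it\mathcal S}$ as $t\to0$. The right side is positively homogeneous of degree $\alpha/2$, so $\langle v,\Delta v\rangle/s_N\Rightarrow\mathcal S$.

All other terms of $\Xi_\theta$ are tight, since $\mathbb E|w|^3<\infty$. This settles the case $s_N\to\infty$.

If $s_N$ is bounded, then $\|v\|_\infty\to0$. Lindeberg's theorem gives $\langle v,Wv\rangle\Rightarrow\mathcal N(0,2/\beta)$. The pair $(\langle v,Wv\rangle,\langle v,\Delta v\rangle/s_N)$ is the sum of a null array of independent vectors, so every joint limit is infinitely divisible. Its Gaussian part lies on the first axis and its Lévy measure on the second. The two coordinates are therefore independent.

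The $\Gamma$ terms add an independent Gaussian whose variance tends to $(2/\beta)/(\theta^2-1)$. Theorem 1(b) now gives the result. ∎

## 6. Proof of Theorem 3

Let $I\subset(2,\infty)$ be a compact interval with $\rho_\theta$ in its interior. Put $\eta=\sqrt{(\log N)/N}$, and let $\mathcal G\subset I$ be an $\eta$-net with at most $N$ points. For $E\in\mathcal G$ write
$$G=(E+i\eta-X)^{-1},\qquad s=\frac1N\operatorname{Tr}G,\qquad \Lambda(E)=\frac1N\|G\|_{HS}^2=-\frac{\operatorname{Im}s}{\eta}.$$

**Lemma 9.** *Under (D), $\min_{E\in\mathcal G}\Lambda(E)\to\infty$ in probability.*

*Proof.* Fix $C_0>0$ and $E\in\mathcal G$. Constants may depend on $C_0$ but not on $E$. Choose $c_0>0$ such that $\operatorname{Re}(E+i\eta-\lambda)^{-1}\ge4c_0$ for all $E\in I$, $\lambda\in[-2,2]$ and large $N$.

For integers $0\le n\le\log N$, let $\mathcal A_n$ be the set of Hermitian matrices satisfying
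$$\Lambda\le C_0+\frac{2n}{\log N},\qquad \operatorname{Re}s\ge2c_0-\frac{2n}{N\eta},\qquad \#\{i<j:|X_{ij}|>\eta\}\le\frac{N^2}{\sqrt{\log N}}+n .$$
Changing one entry and its conjugate is a perturbation of rank at most two. It changes $s$ by at most $2/(N\eta)$, so it maps $\mathcal A_n$ into $\mathcal A_{n+1}$.

*Many pairs are good.* Let $X\in\mathcal A_n$. Then $N^{-1}\sum_i\operatorname{Re}G_{ii}\ge c_0$ and $N^{-1}\sum_i\|Ge_i\|^2\le C_0+2$. By the Cauchy–Schwarz and Markov inequalities, at least $cN$ indices satisfy
$$\operatorname{Re}G_{ii}\ge c_0/2,\qquad \|Ge_i\|\le C.$$
For these indices, $|\operatorname{Im}G_{ii}|=\eta\|Ge_i\|^2\le C\eta$.

Only $o(N^2)$ pairs have $\max(|G_{ij}|,|G_{ji}|,|X_{ij}|)>\eta$. So there are at least $cN^2$ *good* pairs $i<j$, for which $|X_{ij}|\le\eta$ and the corresponding $2\times2$ block of $G$ is
$$\operatorname{diag}(a,b)+O(\eta),\qquad a,b\in[c_0/2,C].$$

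*Resampling a good pair can create a resonance.* Let $X^{ij}$ be $X$ with $X_{ij}$ replaced by an independent copy $x$, and $X_{ji}$ by $\bar x$. Let $G^{ij}$ be its resolvent. For a good pair, the $2\times2$ block of $G^{ij}$ is the inverse of
$$\begin{pmatrix}1/a&-x\\-\bar x&1/b\end{pmatrix}+O(\eta).$$
If $\big||x|-(ab)^{-1/2}\big|\le\eta$, this matrix has determinant $O(\eta)$, and so $|(G^{ij})_{ij}|\ge c/\eta$.

This event asks $|w|$ to lie in an interval of length $2\sqrt{\log N}$ at a location of order $\sqrt N$. By (D), its conditional probability is at least
$$\varrho_N\frac{\log N}{N^2}=\varrho_N\frac{\eta^2}N$$
for some deterministic $\varrho_N\to\infty$.

*Counting.* Each $X^{ij}$ has the law of $X$. Therefore
$$\begin{aligned}(C_0+2)N\,\mathbb P(X\in\mathcal A_{n+1})&\ge\sum_{i<j}\mathbb E\big[|(G^{ij})_{ij}|^2;\,X^{ij}\in\mathcal A_{n+1}\big]\\&\ge\sum_{i<j}\mathbb E\big[|(G^{ij})_{ij}|^2;\,X\in\mathcal A_n\big]\\&\ge c\varrho_NN\,\mathbb P(X\in\mathcal A_n).\end{aligned}$$
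Iterating gives $\mathbb P(X\in\mathcal A_0)\le(C/\varrho_N)^{\lfloor\log N\rfloor}\le N^{-2}$ for large $N$. So whp $X\notin\mathcal A_0$ for every $E\in\mathcal G$.

The entry count in the definition of $\mathcal A_0$ holds whp, because $\mathbb P(|X_{ij}|>\eta)\le1/\log N$. By Wigner's theorem, only $o_P(N)$ eigenvalues of $X$ lie outside $[-2,2]$. Cauchy–Schwarz then gives, whp and uniformly in $E$,
$$\operatorname{Re}s\ge3c_0-o_P(1)\sqrt{\Lambda(E)}.$$
Thus whp $\Lambda(E)\le C_0$ would imply $X\in\mathcal A_0$. Since $C_0$ was arbitrary, the lemma follows. ∎

The next lemma is a version of a small-ball estimate of Rudelson and Vershynin [16]. We include a proof that covers complex entries.

**Lemma 10.** *Let $\xi$ have independent coordinates, each following one of finitely many fixed nondegenerate laws on $\mathbb C$. For every deterministic matrix $B\ne0$ and vector $a$,*
$$\mathbb P\big(\|B\xi+a\|\le c\|B\|_{HS}\big)\le C\exp\big(-c\|B\|_{HS}^2/\|B\|^2\big).$$

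*Proof.* Let $d=\xi-\xi'$, where $\xi'$ is an independent copy of $\xi$. The square of the probability is at most $\mathbb P(\|Bd\|\le2c\|B\|_{HS})$. We may replace $d_j$ by $\epsilon_jd_j$, with independent uniform signs $\epsilon_j$.

Choose $c_1,C_1>0$ so that each index belongs to $J=\{j:c_1\le|d_j|\le C_1\}$ with probability at least $c_1$. By Chernoff's bound, outside an event of the stated probability,
$$\sum_{j\in J}\|Be_j\|^2\ge\tfrac12c_1\|B\|_{HS}^2.$$

Condition on such a $d$ and on the signs outside $J$. Then $f=\|\sum_j\epsilon_jd_jBe_j\|$ is a convex $C_1\|B\|$-Lipschitz function of the remaining signs, and $\mathbb Ef^2\ge\frac12c_1^3\|B\|_{HS}^2$. Talagrand's inequality gives
$$\mathbb P(|f-\operatorname{med}f|>t)\le4e^{-ct^2/\|B\|^2}.$$
In particular $\operatorname{med}f\ge(\mathbb Ef^2)^{1/2}-C\|B\|$, and the claim follows. ∎

We now prove Theorem 3. By Lemma 7, unit eigenvectors with eigenvalue outside $I$ satisfy $|\langle u,v\rangle|=o_P(1)$ uniformly.

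Suppose then that $Mu=\lambda u$ with $\|u\|=1$ and $\lambda\in I$. Choose $E\in\mathcal G$ with $|E-\lambda|\le\eta$. For every Hermitian $B$,
$$\|(E+i\eta-B)^{-1}(\lambda-B)\|\le2. \tag{6.1}$$

**Case (i).** Choose a deterministic index $j$ with $|v_j|\ge c$. Let $M'$ be the minor of $M$ without row and column $j$. Let $y$ be column $j$ of $M$ without its diagonal entry, and put $G'=(E+i\eta-M')^{-1}$.

The matrices $M'\oplus0$ and $X$ differ by bounded rank. Hence
$$N^{-1}\|G'\|_{HS}^2\ge\Lambda(E)-C/\log N.$$
By Lemma 9, for any fixed $C_0$, whp $\|G'\|_{HS}^2\ge C_0N$ for all $E\in\mathcal G$. Since $\|G'\|\le1/\eta$, this also gives $\|G'\|_{HS}^2/\|G'\|^2\ge C_0\log N$.

The vector $y$ is independent of $M'$. For large $C_0$, Lemma 10 and a union bound show that whp $\|G'y\|\ge c\sqrt{C_0}$ for all $E\in\mathcal G$.

Let $u'$ be $u$ without coordinate $j$. Then $(\lambda-M')u'=u_jy$, so (6.1) gives $|u_j|\,\|G'y\|\le2$. Thus $u_j=o_P(1)$, uniformly in $u$.

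The vector $e_j-\bar v_jv$ is bounded and lies in $\ker A$. By Lemma 7 with $\theta=0$, its overlap with every unit eigenvector is uniformly $o_P(1)$. That is,
$$u_j-v_j\langle v,u\rangle=o_P(1).$$
Since $|v_j|\ge c$, we conclude that $\langle v,u\rangle=o_P(1)$ uniformly.

**Case (ii).** The law of $X$ is invariant under conjugation by diagonal sign matrices. We may therefore replace $v$ by $\tilde v=\operatorname{diag}(v)\epsilon$, where $\epsilon$ is a uniform sign vector independent of $X$.

The matrix $G\operatorname{diag}(v)$ has squared Hilbert–Schmidt norm at least $c\Lambda(E)$. Its squared operator norm is at most $C/\log N$. Lemmas 9 and 10 and a union bound give $\min_{E\in\mathcal G}\|G\tilde v\|\to\infty$ in probability.

Finally, $(\lambda-X)u=\theta\langle\tilde v,u\rangle\tilde v$. By (6.1),
$$\theta\,|\langle\tilde v,u\rangle|\,\|G\tilde v\|\le2,$$
which completes the proof. ∎
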